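\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\cdisk}{\overline{\mathbb{D}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\riem}{\Sigma}
\newcommand{\tauP}{\tilde{\tau}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\DB}{\operatorname{DB}}
\newcommand{\sew}{\mathcal{C}}
\newcommand{\Oqc}{\mathcal{O}_{\mathrm{qc}}}
\newcommand{\dbar}{\bar{\partial}}

\begin{document}

\title[A Short Proof of the Fiber Structure Theorem]{A Short Proof of the
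Fiber Structure Theorem for the Teichm\"uller Space of a Bordered Riemann
Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Radnell and Schippers proved that the Teichm\"uller space of a bordered
Riemann surface fibers holomorphically over that of a punctured surface.
They identified the fibers, modulo boundary twists, with spaces of
non-overlapping conformal maps, and obtained local coordinates from these
maps and Schiffer variation. We derive all three results from the
derivative of one map at one point. A right inverse of this derivative is
obtained by cutting off a vector field, and its kernel vanishes because the
level sets of the map are countable. No holomorphic motions are used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Write $\disk_r=\{z\in\CC : |z|<r\}$ and $\disk=\disk_1$. Let $\riem^B$ be a
bordered Riemann surface of genus $g$ with $n\geq 1$ ordered boundary curves
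and no punctures, where $2g-2+n>0$. Fix quasisymmetric parametrizations
$\tau=(\tau_1,\ldots,\tau_n)$ of the boundary curves by $\partial\disk$;
that is, each $\tau_i$ extends to a quasiconformal map of an annulus
$1<|z|<R$ onto a collar. Attaching $n$ punctured unit disks, the
\emph{caps}, by means of $\tau$ produces a punctured Riemann surface
$\riem^P$ \cite[Section 3]{RS06}. The seams are quasicircles. They therefore
have zero area and are removable for conformal and quasiconformal
homeomorphisms \cite{LV}.

We fill in punctures whenever it is convenient, but the symbol $\simeq$
always means homotopy of maps between the punctured surfaces.

\begin{definition}
Let $\riem^P_*$ be a compact Riemann surface with punctures
$p_1,\ldots,p_n$. An element of $\Oqc(\riem^P_*)$ is an $n$-tuple
$\phi=(\phi_1,\ldots,\phi_n)$ of conformal embeddings of $\disk$, with
$\phi_i(0)=p_i$, which extend quasiconformally to a neighborhood of $\cdisk$
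and whose closed images $\phi_i(\cdisk)$ are pairwise disjoint.
\end{definition}

This set is a complex Banach manifold, modeled on $n$ copies of a space
$\Oqc$ of univalent functions (Section \ref{se:Oqc}). The inclusions of the
caps form an element $\tauP\in\Oqc(\riem^P)$.

\begin{definition}
Let $f:\riem^P\to\riem^P_*$ be quasiconformal and let
$\phi\in\Oqc(\riem^P_*)$. A quasiconformal map $f_\phi:\riem^P\to\riem^P_*$
is \emph{adapted} to $(f,\phi)$ if $f_\phi\simeq f$ and
$f_\phi\circ\tauP=\phi$.
\end{definition}

We denote a point of a Teichm\"uller space by the class $[h]$ of a marking.
For a quasiconformal map $k$ defined on $\riem^P$, we abbreviate
$[k|_{\riem^B}]\in T(\riem^B)$ to $[k]_B$. Given a marking
$h:\riem^B\to\riem^B_1$, attach caps to $\riem^B_1$ by $h\circ\tau$, and let
$\tilde h$ be the extension of $h$ by the identity on the caps. This defines
the sewing map and its fibers,
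\[
 \sew:T(\riem^B)\to T(\riem^P),\quad [h]\mapsto[\tilde h],
 \qquad\qquad F_B([f])=\sew^{-1}([f]).
\]
Let $\DB$ be the group of mapping classes of $\riem^B$, rel boundary,
generated by the Dehn twists about the $n$ boundary curves. It acts on
$T(\riem^B)$ by $[h]\mapsto[h\circ\rho]$.

Finally, put $d=3g-3+n$, and choose disjoint parametric disks
$U_j=\{|z_j|<1\}$, $1\leq j\leq d$, whose union has compact closure $K$ in
the punctured surface $\riem^P_*$. \emph{Schiffer variation} gives, for
small $\epsilon\in\CC^d$, quasiconformal maps
$\nu^\epsilon:\riem^P_*\to\riem^P_\epsilon$ with $\nu^0=\id$. The dilatation
$\kappa(\epsilon)$ of $\nu^\epsilon$ is $\epsilon_j\,d\bar z_j/dz_j$ on
$U_j$ and zero elsewhere. We speak of \emph{Schiffer coordinates} on a
polydisk $\Omega$ about $0$ if $S(\epsilon)=[\nu^\epsilon\circ f]$ is a
biholomorphism of $\Omega$ onto an open subset of $T(\riem^P)$.

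\begin{theorem}[Radnell and Schippers \cite{RS10}]\label{th:main}
Let $f:\riem^P\to\riem^P_*$ be quasiconformal.
\begin{enumerate}
\item The map $\sew$ is a surjective holomorphic submersion: near each point
it is, in suitable charts, the projection of a product onto one factor. In
particular its fibers are complex submanifolds.

\item The map $\phi\mapsto[f_\phi]_B$ is a well-defined biholomorphism of
$\Oqc(\riem^P_*)$ onto $F_B([f])/\DB$. In particular $F_B([f])$ is locally
biholomorphic to $\Oqc^n$.

\item Take any Schiffer coordinates at $[f]$, and let $V$ be the set of all
$\phi\in\Oqc(\riem^P_*)$ whose closed images avoid $K$. There is a
$\DB$-invariant open set $W\subset T(\riem^B)$ such that
\begin{equation}\label{eq:chart}
 (\epsilon,\phi)\longmapsto[\nu^\epsilon\circ f_\phi]_B
\end{equation}
is a biholomorphism of $\Omega\times V$ onto $W/\DB$. On any simply
connected domain $V'\subset V$ the maps $f_\phi$ can be chosen, with one of
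them prescribed, so that \eqref{eq:chart} is a biholomorphism of
$\Omega\times V'$ onto an open subset of $T(\riem^B)$. Charts of this form
cover $T(\riem^B)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The quotients carry the complex structures for which the quotient maps are
local biholomorphisms. The existence of these structures comes out of the
proof. The rigged Teichm\"uller space of \cite{RS06,RS10} receives its
complex structure from $T(\riem^B)/\DB$, so the theorem includes the
corresponding statements about that space.
\end{remark}

The proof in \cite{RS10} builds on the theory of rigged Teichm\"uller space
in \cite{RS06}, and treats the two directions of (2) separately. In one
direction, each complex line of maps $\phi$ is extended to a family of
quasiconformal maps by S{\l}odkowski's theorem on holomorphic motions
\cite{Slodkowski}. In the other, a candidate inverse is identified along
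holomorphic curves and then shown to be holomorphic. Part (3) takes a
further argument, with Hartogs' theorem in Banach spaces. Later accounts such
as \cite{RSS,SS} quote the theorem, and we know of no other proof.

Here we study only the map $\Theta$ which recovers $(\epsilon,\phi)$ from a
point of $T(\riem^B)$. To show that it is a submersion, we have to extend a
vector field from the caps to the surface, in place of a family of
embeddings. This problem is linear and has no injectivity to preserve, so a
cutoff function reduces it to the plane. A submersion with countable level
sets is a local biholomorphism, and all three parts follow. Holomorphic
motions, the identification of the inverse along curves, Hartogs' theorem in
Banach spaces and the proper discontinuity of $\DB$ are not needed. Beyond
the constructions required to state the theorem, we rely on textbook
material, the main items of which are listed in Section \ref{se:classical}.

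Several ingredients come from earlier work. Schiffer coordinates are due to
Gardiner \cite{Gardiner}. Proposition \ref{pr:fiber} is in substance from
\cite{RS06}; we reprove it by the shrinking argument familiar from the disk
theorem \cite{Palais}. The use of normalized solutions of the Beltrami
equation and of the bound on $\psi''/\psi'$ in Lemma \ref{le:holo} follows
\cite{RS10}. The planar extension of vector fields is the infinitesimal form
of a theorem of Bers \cite{Bers}. Describing tangent vectors to rigged
moduli spaces by vector fields is the point of view of Virasoro
uniformization \cite{BS,Kontsevich}, recently carried out for real-analytic
boundary parametrizations by Maibach and Peltola \cite{MP}.

\section{The fibers of $T(\riem^B)$}

\subsection{Classical facts on Teichm\"uller spaces}\label{se:classical}

Two quasiconformal markings $h_1,h_2$ of a surface $\riem$ define the same
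point of $T(\riem)$ if, for some conformal map $\sigma$, the map
$h_2^{-1}\circ\sigma\circ h_1$ is homotopic to the identity rel boundary.
Let $M(\riem)$ be the open unit ball in the space $L^\infty_{-1,1}(\riem)$
of Beltrami differentials, and let $\Phi:M(\riem)\to T(\riem)$ be the
natural projection. Beltrami differentials on a subset are always extended
by zero. For $m=1,2$, let $A^m_\infty$ be the Banach space of holomorphic
functions $a$ on $\disk$ with finite norm $\sup(1-|z|^2)^m|a(z)|$. We write
$\Sch$ for the Schwarzian derivative.

Facts (A)--(C) below can be found in \cite{Nag}.

\smallskip\noindent
\textbf{(A)} (Ahlfors and Bers \cite{AB}.) For $\mu\in M(\CC)$, let $w^\mu$
be the quasiconformal homeomorphism of $\CC$ with dilatation $\mu$ which
fixes $0$ and $1$. For compact $Z\subset\CC$, the map $\mu\mapsto w^\mu|_Z$
is holomorphic into $C(Z)$. Its derivative $\mu\mapsto\dot w[\mu]$ at $0$
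satisfies $\dbar\dot w[\mu]=\mu$ in the sense of distributions. In
particular $w^\mu=\id+O(\|\mu\|_\infty)$ on compact sets as $\mu\to0$. The
same estimate holds for $(w^\mu)^{-1}$, whose dilatation has the same norm.

\smallskip\noindent
\textbf{(B)} (Bers \cite{Bers}.) The projection $\Phi$ is holomorphic and
has a local holomorphic section through each point of $M(\riem)$. The same
is true of
\[
 \beta:M(\CC\setminus\cdisk)\to A^2_\infty,\qquad
 \beta(\mu)=\Sch(w^\mu|_{\disk}),
\]
which is the projection onto the universal Teichm\"uller space, embedded as
an open set in $A^2_\infty$. Composing markings with a quasiconformal map
$\riem\to\riem'$ gives biholomorphisms $M(\riem')\to M(\riem)$ and
$T(\riem')\to T(\riem)$, called changes of base point.

\smallskip\noindent
\textbf{(C)} Let $\varpi:\UU\to\UU/\Gamma=\riem^P$ be the universal covering
by the upper half-plane, and identify Beltrami differentials on $\riem^P$
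with their lifts. If $\Phi(\mu)=\Phi(\mu')$ in $T(\riem^P)$, then
$w^\mu=w^{\mu'}$ on $\mathbb{R}$. Consequently $(w^{\mu'})^{-1}\circ w^\mu$
preserves $\UU$, commutes with $\Gamma$, and covers a quasiconformal
self-map of $\riem^P$ homotopic to the identity. The space $T(\riem^P)$ has
dimension $d$, as does the space $Q$ of holomorphic quadratic differentials
with at most simple poles at the punctures. We have $D\Phi(0)\mu=0$ if and
only if $\iint q\mu=0$ for all $q\in Q$. A conformal automorphism of
$\riem^P$ homotopic to the identity is the identity.

\smallskip\noindent
\textbf{(D)} (\cite[Theorem 3.18 and Section 1.4]{FM}.) Let $\rho$ be a
homeomorphism of $\riem^B$ fixing the boundary pointwise. Its extension to
$\riem^P$ by the identity is homotopic to the identity if and only if the
class of $\rho$ lies in $\DB$.

\smallskip
By (B), the group $\DB$ acts by biholomorphisms. Also by (B), the map $\sew$
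is holomorphic, since on Beltrami differentials it is extension by zero.

\begin{lemma}[Gardiner]\label{le:Schiffer}
There are Schiffer coordinates at $[f]$ with $K$ contained in any given
nonempty open subset of $\riem^P_*$.
\end{lemma}

\begin{proof}
Take $\riem^P_*$ as base point. No nonzero $q\in Q$ vanishes on the open
set, so it contains $d$ points whose evaluation functionals form a basis of
$Q^*$. Center small disks $U_j$ at these points. If $q=q_j\,dz_j^2$ on
$U_j$, the mean value property gives
$\iint q\,\kappa(\epsilon)=\pi\sum_j\epsilon_jq_j(0)$. So $DS(0)$ is
invertible by (C).
\end{proof}

\subsection{Description of the fibers as sets}

\begin{proposition}\label{pr:fiber}
Let $f:\riem^P\to\riem^P_*$ be quasiconformal.
\begin{enumerate}
\item[(a)] An adapted map $f_\phi$ exists for every
$\phi\in\Oqc(\riem^P_*)$.
\item[(b)] The fiber $F_B([f])$ consists exactly of the points
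$[f_\phi]_B$, and each such point determines $\phi$.
\item[(c)] For fixed $\phi$, the points $[f_\phi]_B$ form a single
$\DB$-orbit. The action of $\DB$ is free.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) After an isotopy rel punctures, $f$ is a diffeomorphism of the compact
surfaces. The orientation-preserving germ
$\alpha_i=\phi_i^{-1}\circ f\circ\tauP_i$ at $0$ is joined to its linear
part by the path $\alpha_i(tz)/t$, and then to the identity within
$GL_2^+(\mathbb{R})$. Cut off the time-dependent vector field generating
this path and integrate it. This gives a further isotopy rel punctures,
after which $f\circ\tauP=\phi$ on $\cdisk_r$ for some $0<r<1$. As a
diffeomorphism of compact surfaces, $f$ is still quasiconformal.

Choose $R>1$ so that each of the tuples $\phi$ and $\tauP$ extends to
quasiconformal embeddings of a neighborhood of $\cdisk_R$ with disjoint
images. Let $s$ be a radial diffeomorphism of $\disk_R$ with $s(z)=rz$ on
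$\cdisk$ and $s(z)=z$ near $|z|=R$. Let $s_\phi$ be
$\phi_i\circ s\circ\phi_i^{-1}$ on each $\phi_i(\disk_R)$ and the identity
elsewhere, and define $s_{\tauP}$ in the same way. Both maps are
quasiconformal and homotopic to the identity. Then
$f_\phi=s_\phi^{-1}\circ f\circ s_{\tauP}$ is adapted, because for
$z\in\cdisk$ it sends $\tauP_i(z)$ to $s_\phi^{-1}(\phi_i(rz))=\phi_i(z)$.

(b) An adapted map is conformal on the caps, so
$\sew([f_\phi]_B)=[f_\phi]=[f]$. Conversely, if $\sew([h])=[f]$, then
$\sigma\circ\tilde h\simeq f$ for some conformal $\sigma$. The map
$\sigma\circ\tilde h$ is adapted to $(f,\sigma\circ\tilde h\circ\tauP)$, and
$[\sigma\circ\tilde h]_B=[h]$.

Suppose that $[f_\phi]_B=[f_{\phi'}]_B$, the equivalence being realized by a
conformal map $\sigma$. By removability, $\sigma$ extends by the maps
$\phi_i'\circ\phi_i^{-1}$ to a conformal automorphism of $\riem^P_*$. The
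homotopy rel boundary extends over the caps and gives
$\sigma\circ f_\phi\simeq f_{\phi'}$. Thus $\sigma\simeq\id$, so
$\sigma=\id$ and $\phi=\phi'$.

(c) Given one adapted map $f_\phi$, the others are the maps
$f_\phi\circ\rho$ with $\rho$ quasiconformal, equal to the identity on the
caps, and homotopic to the identity. By (D) and removability, the
restrictions $\rho|_{\riem^B}$ are exactly the quasiconformal
representatives of elements of $\DB$. Finally, suppose that
$[h\circ\rho]=[h]$ for such a representative. The conformal map realizing
this equivalence fixes the boundary pointwise, so it is the identity. Hence
the class of $\rho$ is trivial.
\end{proof}

\section{Local model of the fibration}

\subsection{Charts on $\Oqc(\riem^P_*)$}\label{se:Oqc}

We recall the definition of the complex structure from \cite{RS09}. Let
$\Oqc$ be the set of univalent $\psi:\disk\to\CC$ with $\psi(0)=0$ which
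extend quasiconformally to $\CC$. The map
\[
 \chi(\psi)=\bigl(\psi''/\psi',\,\psi'(0)\bigr)
\]
identifies $\Oqc$ with an open subset of $E=A^1_\infty\oplus\CC$. Take
disjoint Jordan domains $B_i\ni p_i$ in $\riem^P_*$ and conformal maps
$\zeta_i$ of $B_i$ onto $\disk$ with $\zeta_i(p_i)=0$. The set of $\phi$
with $\phi_i(\cdisk)\subset B_i$ for all $i$ is open, and
\begin{equation}\label{eq:Oqcchart}
 \phi\longmapsto\bigl(\chi(\zeta_1\circ\phi_1),\ldots,
 \chi(\zeta_n\circ\phi_n)\bigr)\in E^n
\end{equation}
is a chart on it. For a given $\phi$, the domain $B_i$ can be taken inside
any neighborhood of $\phi_i(\cdisk)$. In particular the set $V$ of Theorem
\ref{th:main} is open.

\subsection{The local biholomorphism $\Theta:W\to\Omega\times V$}

Fix $f$ and Schiffer coordinates at $[f]$. Let $W$ be the set of all points
$x=[\nu^\epsilon\circ f_\phi]_B$, where $(\epsilon,\phi)\in\Omega\times V$
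and $f_\phi$ is any adapted map. Since $\nu^\epsilon$ is conformal off $K$,
we have $\nu^\epsilon\circ\phi\in\Oqc(\riem^P_\epsilon)$, and the maps
$\nu^\epsilon\circ f_\phi$ are exactly those adapted to
$(\nu^\epsilon\circ f,\nu^\epsilon\circ\phi)$. By Proposition
\ref{pr:fiber}, the point $x$ determines first
$\epsilon=S^{-1}(\sew(x))$ and then $\phi$. So we may define
\[
 \Theta:W\to\Omega\times V,\qquad
 [\nu^\epsilon\circ f_\phi]_B\mapsto(\epsilon,\phi).
\]
By the same proposition, $\Theta$ is onto and each of its level sets is a
$\DB$-orbit.

\begin{theorem}\label{th:local}
The set $W$ is open and $\Theta$ is a local biholomorphism.
\end{theorem}

\begin{proof}
Let $x_0=[\nu^{\epsilon_0}\circ f_{\phi_0}]_B\in W$. We first move $x_0$ to
the base point. The only properties of the Schiffer family used in this
section are that $\nu^0=\id$, that $\kappa(\epsilon)$ is holomorphic in
$\epsilon$ and vanishes off $K$, and that $S$ is a biholomorphism of
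$\Omega$ onto an open set. These persist if $f$, $\nu^\epsilon$, $K$ and
$\Omega$ are replaced by
\[
 \nu^{\epsilon_0}\circ f,\qquad
 \nu^{\epsilon_0+\epsilon}\circ(\nu^{\epsilon_0})^{-1},\qquad
 \nu^{\epsilon_0}(K),\qquad \Omega-\epsilon_0 .
\]
The replacement leaves $W$ unchanged and composes $\Theta$ with
$(\epsilon,\phi)\mapsto(\epsilon-\epsilon_0,\nu^{\epsilon_0}\circ\phi)$.
This map is biholomorphic: if the $B_i$ avoid $K$, its second component is
the identity in the charts given by $\zeta_i$ and
$\zeta_i\circ(\nu^{\epsilon_0})^{-1}$. So we may assume $\epsilon_0=0$.

Next, change the base points of both Teichm\"uller spaces by $f_{\phi_0}$,
and replace $\tau$ by $\phi_0|_{\partial\disk}$. This commutes with sewing
because $f_{\phi_0}\circ\tauP=\phi_0$, and it carries adapted maps to
adapted maps. We may therefore assume that
\begin{equation}\label{eq:base}
 \riem^P_*=\riem^P,\qquad f=\id,\qquad x_0=[\id],\qquad
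 \Theta(x_0)=(0,\tauP).
\end{equation}

In this situation, $W$ contains a neighborhood of $x_0$ on which $\Theta$ is
holomorphic (Lemma \ref{le:holo} below), and $D\Theta(x_0)$ has a bounded
linear right inverse (Lemma \ref{le:right} below). Hence there is a bounded
projection $P$ onto $N=\ker D\Theta(x_0)$. In a chart at $x_0$, the map
$(\Theta,P)$ has invertible derivative, so it is a local biholomorphism by
the inverse function theorem. Near $x_0$, the level set of $\Theta$ through
$x_0$ is thus in bijection with a nonempty open subset of $N$. But this
level set is an orbit of the countable group $\DB$. Therefore $N=0$, and
$\Theta$ is a local biholomorphism at $x_0$.
\end{proof}

For the rest of this section we assume \eqref{eq:base}. We fix a chart
\eqref{eq:Oqcchart} at $\tauP$ whose domains $B_i$ avoid $K$, and write
$\Phi$ for the projection onto $T(\riem^B)$.

\subsection{$\Theta$ is holomorphic}

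For small $\mu\in M(\riem^B)$ put
\begin{equation}\label{eq:G}
 \epsilon(\mu)=S^{-1}\bigl(\sew(\Phi(\mu))\bigr),\qquad
 G_\mu=\bigl(w^{\kappa(\epsilon(\mu))}\bigr)^{-1}\circ w^\mu ,
\end{equation}
where differentials are lifted from $\riem^P$ to $\UU$ as in (C). The
function $\epsilon(\mu)$ is holomorphic and $\epsilon(0)=0$. The
differentials $\mu$ and $\kappa(\epsilon(\mu))$ define the same point of
$T(\riem^P)$. So by (C), $G_\mu$ covers a quasiconformal self-map
$k_\mu\simeq\id$ of $\riem^P$. By construction
$\nu^{\epsilon(\mu)}\circ k_\mu$ has dilatation $\mu$.

\begin{lemma}\label{le:holo}
For all small $\mu$ we have $\Phi(\mu)\in W$ and
\begin{equation}\label{eq:formula}
 \Theta(\Phi(\mu))=\bigl(\epsilon(\mu),\,k_\mu\circ\tauP\bigr),
\end{equation}
and this depends holomorphically on $\mu$. Consequently $W$ contains a
neighborhood of $x_0$ on which $\Theta$ is holomorphic.
\end{lemma}

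\begin{proof}
By (A), $G_\mu^{-1}\to\id$ locally uniformly as $\mu\to0$. So for small
$\mu$, the image under $k_\mu^{-1}$ of the compact set
$\riem^P\setminus\bigcup_iB_i$ misses the closed caps. Since $k_\mu$ fixes
the punctures, it maps the $i$th closed cap into $B_i$. Now
$\nu^{\epsilon(\mu)}$ is conformal on $B_i$ and $\mu$ vanishes on the caps,
so $k_\mu$ is conformal on the caps. Thus $k_\mu\circ\tauP\in V$, and
$k_\mu$ is adapted to $(\id,k_\mu\circ\tauP)$. As
$\Phi(\mu)=[\nu^{\epsilon(\mu)}\circ k_\mu]_B$, this proves
\eqref{eq:formula}.

Put $\psi_{\mu,i}=\zeta_i\circ k_\mu\circ\tauP_i:\disk\to\disk$. We claim
that $\psi_{\mu,i}(z)$ is holomorphic in $\mu$ for each $z\in\disk$. For
$z=0$ it is zero. For $z\neq0$, choose $y\in\UU$ over $\tauP_i(z)$, so that
\begin{equation}\label{eq:psi}
 \psi_{\mu,i}(z)=\zeta_i\bigl(\varpi(G_\mu(y))\bigr).
\end{equation}
On the open set
$\Omega\times\varpi^{-1}(\riem^P\setminus K)\subset\CC^{d+1}$, the map
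$J(\epsilon,u)=(\epsilon,w^{\kappa(\epsilon)}(u))$ is injective, continuous
and holomorphic in each variable. It is therefore a biholomorphism onto an
open set. The claim follows from (A) and the identity
\[
 \bigl(\epsilon(\mu),G_\mu(y)\bigr)
 =J^{-1}\bigl(\epsilon(\mu),w^\mu(y)\bigr).
\]

If a bounded function $F(\mu,z)$ is holomorphic in $\mu$ for each $z$, then
$\mu\mapsto F(\mu,\cdot)$ is holomorphic in the supremum norm. Indeed,
Cauchy's estimates bound the derivative in $\mu$ and the second-order Taylor
remainder uniformly in $z$. Apply this first to $\psi_{\mu,i}(z)$, which is
bounded by $1$. It follows that $\psi_{\mu,i}'(z)$ and $\psi_{\mu,i}''(z)$
are holomorphic in $\mu$. Then apply it to
$(1-|z|^2)\psi_{\mu,i}''(z)/\psi_{\mu,i}'(z)$, which is bounded by $6$ by
the classical estimate for univalent functions. We conclude that
$\chi(\psi_{\mu,i})\in E$ is holomorphic in $\mu$.

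The last assertion follows by composing with a local holomorphic section of
$\Phi$ through $0$.
\end{proof}

\subsection{Extension of vector fields}

Let $\psi\in\Oqc$ satisfy $\psi(\cdisk)\subset\disk$, and put
$\Delta=\psi(\disk)$. For $\xi=(a,c)\in E$, let $v_\xi$ be the holomorphic
function on $\Delta$ determined by
\begin{equation}\label{eq:v}
 v_\xi(0)=0,\qquad v_\xi'(0)\,\psi'(0)=c,\qquad
 (v_\xi''\circ\psi)\,\psi'=a .
\end{equation}
This is the vector field which represents the tangent vector $\xi$ at
$\psi$. More precisely, if $\psi_t\in\Oqc$ is holomorphic in $(t,z)$ and
$\psi_0=\psi$, then
\begin{equation}\label{eq:tangent}
 \partial_t\psi_t\big|_{t=0}=v_\xi\circ\psi
 \quad\Longrightarrow\quad
 \partial_t\chi(\psi_t)\big|_{t=0}=\xi
\end{equation}
pointwise, because the left side gives
$\partial_t\log\psi_t'|_{t=0}=v_\xi'\circ\psi$.

\begin{lemma}\label{le:extension}
Each $v_\xi$ extends to a continuous function $X_\xi$ with compact support
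in $\disk$, in such a way that $\xi\mapsto\dbar X_\xi$ is a bounded linear
map $E\to L^\infty(\disk)$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:v} gives
\[
 (v_\xi'''\circ\psi)\,(\psi')^2=a'-a\,\psi''/\psi' .
\]
By Cauchy's estimate for $a'$, the right side is a bounded linear function
of $\xi$ with values in $A^2_\infty$.

For $\lambda\in M(\CC\setminus\overline\Delta)$ consider
\[
 \Sch(w^\lambda\circ\psi)
 =(\Sch(w^\lambda)\circ\psi)\,(\psi')^2+\Sch(\psi).
\]
As a function of $\lambda$, this is $\beta$ preceded by the change of base
point given by a quasiconformal extension of $\psi$. Its derivative at $0$
is $\lambda\mapsto(\dot w[\lambda]'''\circ\psi)(\psi')^2$, which by (B) has
a bounded linear right inverse. Hence there is
$\lambda_\xi\in L^\infty(\CC\setminus\overline\Delta)$, bounded and linear
in $\xi$, with $\dot w[\lambda_\xi]'''=v_\xi'''$ on $\Delta$. That is,
\[
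 v_\xi=\dot w[\lambda_\xi]+P_\xi\quad\text{on }\Delta
\]
for a polynomial $P_\xi$ of degree at most two. Its coefficients are bounded
linear functions of $\xi$. To see this, compare Taylor coefficients at $0$,
using \eqref{eq:v} for $v_\xi$, and (A) with Cauchy's estimates for
$\dot w[\lambda_\xi]$.

Fix $\eta\in C_c^\infty(\disk)$ equal to $1$ on $\overline\Delta$, and set
$X_\xi=\eta\,(\dot w[\lambda_\xi]+P_\xi)$. Then
\[
 \dbar X_\xi=\eta\lambda_\xi+(\dot w[\lambda_\xi]+P_\xi)\,\dbar\eta ,
\]
which is bounded and linear in $\xi$ by (A).
\end{proof}

\subsection{$D\Theta$ has a right inverse}

\begin{lemma}\label{le:right}
The derivative $D\Theta(x_0)$, with values in $\CC^d\oplus E^n$, has a
bounded linear right inverse.
\end{lemma}

\begin{proof}
By the chain rule it suffices to find one for $L=D(\Theta\circ\Phi)(0)$.
Since $\Theta(\Phi(\kappa(\epsilon)))=(\epsilon,\tauP)$, we have
\[
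 L\bigl(D\kappa(0)e\bigr)=(e,0)\qquad\text{for } e\in\CC^d .
\]
Given $\xi=(\xi_1,\ldots,\xi_n)\in E^n$, apply Lemma \ref{le:extension} to
$\xi_i$ and $\psi_{0,i}=\zeta_i\circ\tauP_i$ for each $i$. Let $X$ be the
vector field equal to $X_{\xi_i}\,\partial/\partial\zeta_i$ on $B_i$ and to
zero elsewhere. It is holomorphic on the caps and vanishes at the punctures.
So $\mu=\dbar X$ lies in $L^\infty_{-1,1}(\riem^B)$, and it is bounded and
linear in $\xi$. We show that $L\mu=(0,\xi)$; then
$(e,\xi)\mapsto D\kappa(0)e+\mu$ is the required right inverse.

For $q\in Q$, the product $qX$ is a continuous $(1,0)$-form on the compact
surface, holomorphic near the punctures. Hence
$\iint q\mu=\iint\dbar(qX)=0$, and (C) gives $\epsilon(t\mu)=O(t^2)$. Thus
the first component of $L\mu$ vanishes. Moreover, by \eqref{eq:G} and (A),
\[
 G_{t\mu}=\id+t\,\dot w[\mu]+O(t^2)
\]
locally uniformly. Since $G_{t\mu}$ commutes with $\Gamma$, the vector field
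$\dot w[\mu]$ on $\UU$ is $\Gamma$-invariant. It descends to a continuous
vector field $Y$ on $\riem^P$ with $\dbar Y=\mu$. Writing
$Y=Y_i\,\partial/\partial\zeta_i$ on $B_i$ and differentiating
\eqref{eq:psi}, we get
\begin{equation}\label{eq:Y}
 \partial_t\psi_{t\mu,i}\big|_{t=0}=Y_i\circ\psi_{0,i}
 \qquad\text{on }\disk\setminus\{0\}.
\end{equation}
The left side is holomorphic on $\disk$ and vanishes at $0$, so $Y$ extends
holomorphically to the punctures and vanishes there.

By Weyl's lemma, $Y-X$ is now a holomorphic vector field on the compact
surface, and it vanishes at the $n$ punctures. A nonzero holomorphic vector
field has exactly $2-2g$ zeros, and $n>2-2g$. Therefore $Y=X$. The right
side of \eqref{eq:Y} is then $v_{\xi_i}\circ\psi_{0,i}$, and by
\eqref{eq:tangent} the second component of $L\mu$ is $\xi$.
\end{proof}

\section{Fiber structure and coordinates on $T(\riem^B)$}

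\begin{proof}[Proof of Theorem \ref{th:main}]
(1) The set $\Oqc(\riem^P_*)$ is nonempty, since it contains tuples of small
coordinate disks. So $\sew$ is onto by Proposition \ref{pr:fiber}. Any point
$x$ of any fiber $F_B([f])$ has the form $[f_\phi]_B$. By Lemma
\ref{le:Schiffer}, there are Schiffer coordinates at $[f]$ for which $K$
avoids the closed images of $\phi$. Then $x\in W$, and on $W$ we have
\[
 \sew=S\circ\pr_1\circ\,\Theta .
\]
By Theorem \ref{th:local}, this exhibits $\sew$ as a projection near $x$.

(2) By Proposition \ref{pr:fiber}, the formula $\Lambda([f_\phi]_B)=\phi$
defines a map of $F_B([f])$ onto $\Oqc(\riem^P_*)$ whose level sets are the
$\DB$-orbits. With $x$ and $W$ as in (1), we have
$\Lambda=\pr_2\circ\,\Theta$ on
$F_B([f])\cap W=\Theta^{-1}(\{0\}\times V)$. So $\Lambda$ is a local
biholomorphism. It therefore descends to a homeomorphism
$F_B([f])/\DB\to\Oqc(\riem^P_*)$, with inverse $\phi\mapsto[f_\phi]_B$. The
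complex structure which makes this homeomorphism biholomorphic is the one
for which the quotient map is a local biholomorphism.

(3) In the same way, $\Theta$ descends to a biholomorphism
$W/\DB\to\Omega\times V$, whose inverse is \eqref{eq:chart}. If $\Theta$ is
injective on an open set $O\subset W$, then the $\DB$-translates of $O$ are
pairwise disjoint, because the action is free. Their union is
$\Theta^{-1}(\Theta(O))$. Hence $\Theta$ is a covering map.

Let $V'\subset V$ be a simply connected domain, and prescribe $f_{\phi_0}$
for one $\phi_0\in V'$. The covering has a section $\Psi$ over
$\Omega\times V'$ with $\Psi(0,\phi_0)=[f_{\phi_0}]_B$, and $\Psi$ is a
biholomorphism onto an open subset of $T(\riem^B)$. For the other
$\phi\in V'$, choose $f_\phi$ so that $[f_\phi]_B=\Psi(0,\phi)$. Then
$\epsilon\mapsto[\nu^\epsilon\circ f_\phi]_B$ and
$\epsilon\mapsto\Psi(\epsilon,\phi)$ are continuous lifts of
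$\epsilon\mapsto(\epsilon,\phi)$. They agree at $0$, and hence on $\Omega$.
So $\Psi$ is the map \eqref{eq:chart}. We saw in (1) that every point of
$T(\riem^B)$ occurs as such an $[f_{\phi_0}]_B$, so these charts cover
$T(\riem^B)$.
\end{proof}

\end{document}
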